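\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dl}{\delta}
\newcommand{\rt}{\rtimes}
\newcommand{\ot}{\otimes}
\newcommand{\h}{\hookrightarrow}
\newcommand{\pc}{\pi_{cusp}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\jrp}{\mathrm{Jord}_\rho(\pi)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[On tempered representations]{On tempered representations of classical $p$-adic groups: a proof by counting in Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

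\begin{document}

\begin{abstract}
Let $\dl$ and $\pi$ be irreducible square integrable representations of a general linear and a classical $p$-adic group, such that $\dl\rt\pi$ reduces. A theorem of M.~Tadi\'c singles out one of the two irreducible pieces, and so leads to a parameterization of tempered representations. We give a short proof of this theorem from general facts on parabolic induction. The proof does not use the classification of square integrable representations, the basic assumption, Plancherel measures or endoscopy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field. Let $S_n$ be one of the series of symplectic, special odd orthogonal, even orthogonal or unitary groups over $F$ considered in \cite{MT} and \cite{T}. Normalized parabolic induction is denoted by $\times$ for general linear groups and by $\rt$ for the groups $S_n$. The description of tempered representations starts from the following result (\cite{G}, \cite[Theorem 13.1]{MT}).

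\begin{theorem}[D. Goldberg]\label{goldberg}
Let $\dl_1,\dots,\dl_n$ and $\pi$ be irreducible unitary square integrable representations of general linear groups and of a classical group. If $\dl_i\rt\pi$ reduces for exactly $l$ equivalence classes among the $\dl_i$, then $\dl_1\times\dots\times\dl_n\rt\pi$ is multiplicity free of length $2^l$.
\end{theorem}

What is left is to tell apart the two pieces of a reducible $\dl\rt\pi$. Tadi\'c did this in \cite{T}. To state his result, fix an irreducible selfdual cuspidal representation $\rho$ of a general linear group, and put $\nu=|\det|$. Write $\dl[u,v]$ for the unique irreducible subrepresentation of $\nu^v\rho\times\nu^{v-1}\rho\times\dots\times\nu^u\rho$, with $\dl[u,u-1]=1$, and put $\dl(\rho,c)=\dl[-\frac{c-1}2,\frac{c-1}2]$. The partial cuspidal support $\pc$ is the irreducible cuspidal representation such that $\pi\h\gamma\rt\pc$ for some irreducible $\gamma$.

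In the theory of Jordan blocks (\cite{M}, \cite[\S1]{T}), $\dl(\rho,c)\rt\pi$ can reduce for only one parity of $c$, and $\jrp$ consists of the $c$ of that parity for which it does not reduce. So if $\dl(\rho,b)\rt\pi$ reduces, then
\begin{equation}\label{jord}
\jrp=\{c\in\Z_{>0}\,;\ c\equiv b \bmod 2,\ \dl(\rho,c)\rt\pi\text{ is irreducible}\}.
\end{equation}
We take \eqref{jord} as the definition. The main theorem is \cite[Theorem 1.2]{T}, where the four cases are numbered (1), (2a), (2b.i) and (2b.ii).

\begin{theorem}\label{main}
Let $\pi$ be an irreducible square integrable representation of a classical group. Suppose that $\dl(\rho,b)\rt\pi$ reduces, and put $y=(b-1)/2$. Then $\dl(\rho,b)\rt\pi$ is a direct sum of two inequivalent irreducible representations. Exactly one of them, $T$, satisfies the condition below for some irreducible $\lambda$ (in case {\rm(4)}, for some irreducible $\theta$).
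\begin{enumerate}
\item If $\jrp$ has elements smaller than $b$, and $2x+1$ is the largest of these:
$$T\h\dl[x+1,y]\times\dl[x+1,y]\rt\lambda.$$
\item If it has no such element and $b$ is even:
$$T\h\dl[\tfrac12,y]\times\dl[\tfrac12,y]\rt\lambda.$$
\item If it has no such element, $b$ is odd, and $\jrp$ is non-empty with minimum $2x+1$:
$$T\h\dl[1,y]\times\dl[1,y]\times\dl[1,x]\rt\lambda.$$
\item If $b$ is odd and $\jrp=\emptyset$, then $\rho\rt\pc=\tau_1\oplus\tau_{-1}$ with $\tau_{\pm1}$ irreducible and inequivalent, and the condition is
$$T\h\theta\rt\tau_1.$$
The other piece is characterized in the same way by $\tau_{-1}$.
\end{enumerate}
In each case one may require instead that the inducing representation be a subquotient of the Jacquet module of $T$.
\end{theorem}

The proof in \cite{T} is conditional on the basic assumption of \cite{MT}, and draws on the classification of square integrable representations. It uses \cite[Lemma 3.6]{MT}, which connects Jacquet modules with Jordan blocks. Case (3) also needs \cite[Lemma 5.4.2]{M} and \cite[Proposition 2.1]{MT}. Case (4) needs an irreducibility theorem for $\dl(\Delta)\rt\pi$, proved in the appendix of \cite{T} from the known reducibility points of $\nu^\alpha\rho\rt\pi$.

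None of these results is used here. Our proof rests on one observation: the highest derivative of $\dl[-x,x]\rt\sigma$ with respect to $\nu^x\rho$ is $\dl[1-x,x-1]\rt\sigma_0$, where $\sigma_0$ is the highest derivative of $\sigma$. Together with a count of multiplicities, this gives the only property of Jordan blocks that we need (Proposition \ref{count}). Applied repeatedly, it settles case (3). In case (4) we show that both signs occur and that neither piece can carry both, so no irreducibility theorem is required.

The paper is organized as follows. The second section fixes notation and lists the standard facts that we quote. The third section treats derivatives and Jordan blocks, and the fourth proves Theorem \ref{main}. Two short supplements follow. The fifth section recalls how the theorem parameterizes tempered representations. The sixth derives the Jacquet module description of M\oe glin's partially defined function, \cite[Theorem 1.3]{T}.

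The statements in this paper are known, and our contribution is to the proofs. The idea of isolating a part of the Jacquet module by its cuspidal support is from \cite{T}, and so is the argument for cases (1) and (2) once Proposition \ref{count} is available. C.~Jantzen \cite{J} obtained a closely related parameterization independently, also building on \cite{M} and \cite{MT}. Lemma \ref{der} is his \cite[Lemma 3.1.3]{J} (see also \cite[\S3]{AM}). Proposition \ref{count} goes back to C.~M\oe glin \cite{M}. The proofs of it known to us use either Plancherel measures, even in the otherwise algebraic treatment \cite{KM}, or the endoscopic classification, as in \cite{X} and \cite{At}. Its first step, on temperedness, is standard (compare \cite[\S3]{KM}). The binomial multiplicity in its third step is an analogue of the branching multiplicities for affine Hecke algebras in \cite[Chapter 5]{K}.

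\section{Notation}

We follow the conventions of \cite[\S2]{T}. For unitary groups, the general linear groups are taken over the quadratic extension, and ``dual'' means conjugate dual. Representations are smooth and of finite length. Equalities and inequalities between them are understood in Grothendieck groups. A \emph{summand} is an irreducible direct summand.

For a representation $\sigma$ of $S_n$, let $\mu^*(\sigma)$ be the sum of its semisimplified normalized Jacquet modules for the standard Levi subgroups $GL(k)\times S_{n-k}$, $k\ge0$. A \emph{term} of $\mu^*(\sigma)$ is an irreducible $\gamma\ot\lambda\le\mu^*(\sigma)$. The cuspidal support $\supp\gamma$ is a multiset, in which we abbreviate $\nu^x\rho$ to $x$. Thus $[u,v]=\{u,u+1,\dots,v\}$ is the support of $\dl[u,v]$. The real number $e(\gamma)$ is defined by requiring $\nu^{-e(\gamma)}\gamma$ to have unitary central character. For a multiset $\fs$, let $\mu^*_\fs(\sigma)$ be the part of $\mu^*(\sigma)$ made of the terms with $\supp\gamma=\fs$.

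Besides Frobenius reciprocity, and the exactness and transitivity of the functors, we use four standard facts. For unitary and even orthogonal groups see also \cite{MT} and \cite{Ban}.

\medskip\noindent
{\bf (A) General linear groups} \cite{Z}. A product of representations $\dl(\Delta_i)$ with pairwise unlinked segments is irreducible and independent of the order. Every irreducible $\gamma$ embeds into some $\dl(\Delta_1)\times\dots\times\dl(\Delta_n)$. Here we may use any order in which, of two linked segments, the one with smaller exponents comes first. In particular, we may order the segments by increasing lower ends, upper ends, or $e$. We may also put first those which lie in $\{\nu^j\rho\,;\,j\in\Z\}$.

\medskip\noindent
{\bf (B) Geometric lemma and structure formula} \cite{BZ}, \cite{T-str}. The Jacquet module of $\theta\rt\sigma$ has a filtration which yields $\mu^*(\theta\rt\sigma)=M^*(\theta)\rt\mu^*(\sigma)$. The map $M^*$ is additive and multiplicative. For cuspidal $\rho'$ with dual $\check\rho'$ we have $M^*(\rho')=(\rho'+\check\rho')\ot1+1\ot\rho'$. For segments,
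\begin{equation}\label{str}
M^*(\dl[u,v])=\sum_{r,s}\dl[r,-u]\times\dl[s,v]\ot\dl[1-r,s-1],
\end{equation}
where $r\in 1-u-\Z_{\ge0}$, $s\in 1+v-\Z_{\ge0}$ and $r+s\ge1$.

\medskip\noindent
{\bf (C) Casselman's criterion and unitarity} \cite{C}, \cite[Chapter III]{W}. An irreducible $\sigma$ is square integrable (resp.\ tempered) if and only if $e(\gamma)>0$ (resp.\ $e(\gamma)\ge0$) for all terms $\gamma\ot\lambda$ of $\mu^*(\sigma)$ with $\gamma\neq1$. An irreducible tempered $\sigma$ is unitarizable, so $\dl[-x,x]\rt\sigma$ is then semisimple.

\medskip\noindent
{\bf (D) Splitting by supports.} The Bernstein center \cite{B} of $GL(k)$ acts on a Jacquet module by endomorphisms. Its generalized eigenspaces split the module into a direct sum of \emph{$\fs$-parts}, whose semisimplifications are the $\mu_\fs^*(\sigma)$. Taking an irreducible quotient of the $\fs$-part, we get the following. If $\sigma$ is irreducible and $\mu_\fs^*(\sigma)\ne0$, then $\sigma\h\gamma\rt\lambda$ for some term $\gamma\ot\lambda$ of $\mu^*_\fs(\sigma)$.

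\medskip
The only irreducible representation with support $n\{x\}$ is the $n$-fold product $(\nu^x\rho)^n$. We can therefore define additive operators $J_x^{(n)}$ by
$$
\mu^*_{n\{x\}}(\sigma)=(\nu^x\rho)^n\ot J_x^{(n)}\sigma .
$$
Put $J_x=J_x^{(1)}$. By transitivity, $J_{x_n}\cdots J_{x_1}\sigma$ is the coefficient of $\nu^{x_1}\rho\ot\dots\ot\nu^{x_n}\rho$ in the appropriate Jacquet module of $\sigma$. In particular $J_x^n=n!\,J_x^{(n)}$. For a representation $\sigma\neq0$, let $d_x(\sigma)$ be the largest $n$ with $J_x^{(n)}\sigma\neq0$. The \emph{highest derivative} is $D_x\sigma=J_x^{(d_x(\sigma))}\sigma$.

Transitivity also shows the following. If $\gamma\ot\lambda\le\mu^*(\sigma)$ and $\Delta_1$ is the first segment of $\gamma$ in an order allowed by (A), then $\mu^*(\sigma)$ has a term $\dl(\Delta_1)\ot\lambda'$. If $\Delta_1=[u,v]$, it follows that $J_v\sigma\ne0$.

From now on, $\pi$ is an irreducible square integrable representation of a classical group, and all exponents lie in $\frac12\Z$.

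\section{Preliminary facts about derivatives and Jordan blocks}

\begin{lemma}\label{seg}
Let $\gamma\ot\lambda$ be a term of $\mu^*(\pi)$.
\begin{enumerate}
\item If all members of $\supp\gamma$ lie in $[-x,x]$, then $-x\notin\supp\gamma$.
\item Suppose that all members of $\supp\gamma$ lie in $[u,x]$, that $x$ occurs exactly once, and that $J_j\pi=0$ for $j\in[u,x-1]$. Then $\gamma=\dl[u',x]$ for some $u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the segments of $\gamma$ by lower ends. If $-x$ occurs, the first segment is $[-x,v]$ with $v\le x$. This contradicts (C).

(2) Order the segments by upper ends. The first upper end $v$ satisfies $J_v\pi\ne0$, so $v=x$. Hence all the segments end at $x$, and there is only one.
\end{proof}

Let $x\geq0$ and $k\geq0$. By (B) and part (1) of the lemma,
\begin{equation}\label{two}
\mu^*_{[-x,x]+k\{x\}}(\dl[-x,x]\rt\pi)=2\;\dl[-x,x]\times(\nu^x\rho)^k\ot J_x^{(k)}\pi .
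\end{equation}
Indeed, $-x$ cannot come from $\mu^*(\pi)$, so $\{r,s\}=\{-x,x+1\}$ in \eqref{str}. The case $k=0$ and Frobenius reciprocity give $\dim\End(\dl[-x,x]\rt\pi)\le2$. Thus \emph{if $\dl[-x,x]\rt\pi$ reduces, it is a direct sum of two inequivalent irreducible representations}.

\begin{lemma}\label{der}
Let $\sigma$ be irreducible, $x>0$ and $k=d_x(\sigma)$. Then $D_x\sigma$ is irreducible, $\sigma\h(\nu^x\rho)^k\rt D_x\sigma$, and $\sigma$ is determined by $k$ and $D_x\sigma$.
\end{lemma}

\begin{proof}
By (D), $\sigma\h(\nu^x\rho)^k\rt\sigma_0$ for an irreducible $\sigma_0\le D_x\sigma$. The maximality of $k$ gives $J_x\sigma_0=0$. Since $x\ne-x$, (B) gives $J_x^{(k)}((\nu^x\rho)^k\rt\sigma_0)=\sigma_0$. So $D_x\sigma=\sigma_0$, and $\sigma$ is the only constituent of $(\nu^x\rho)^k\rt\sigma_0$ not killed by $J_x^{(k)}$.
\end{proof}

For $x>0$, the indices $r,s\in\{x,x+1\}$ in \eqref{str} give
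\begin{equation}\label{leib}
\begin{aligned}
J_x^{(n)}(\dl[-x,x]\rt\sigma)={}&\dl[-x,x]\rt J_x^{(n)}\sigma+\big(\dl[1-x,x]+\dl[-x,x-1]\big)\rt J_x^{(n-1)}\sigma\\
&+\dl[1-x,x-1]\rt J_x^{(n-2)}\sigma,
\end{aligned}
\end{equation}
where $J_x^{(m)}=0$ for $m<0$. With Lemma \ref{der}, this has the following consequence.

\begin{corollary}\label{down}
For $x>0$ and $\sigma$ irreducible,
$$
d_x(\dl[-x,x]\rt\sigma)=d_x(\sigma)+2,\qquad D_x(\dl[-x,x]\rt\sigma)=\dl[1-x,x-1]\rt D_x\sigma.
$$
If $\dl[-x,x]\rt\sigma$ is irreducible, then so is $\dl[1-x,x-1]\rt D_x\sigma$. \qed
\end{corollary}

\begin{proposition}\label{count}
If $x>0$ and $J_x\pi\ne0$, then $\dl[-x,x]\rt\pi$ is irreducible and $d_x(\pi)=1$.
\end{proposition}

\begin{proof}
Put $k=d_x(\pi)\ge1$, $\pi_0=D_x\pi$, $\Pi=\dl[-x,x]\rt\pi$ and $U=\dl[-x,x]\rt\pi_0$.

\emph{Step 1: $\pi_0$ is tempered.} Otherwise (C), (D) and (A) give $\pi_0\h\dl(\Delta)\rt\lambda$ with $e(\dl(\Delta))<0$. Hence $\pi\h(\nu^x\rho)^k\times\dl(\Delta)\rt\lambda$. If $\Delta$ is not linked to $\{x\}$, we can move $\dl(\Delta)$ to the front, contradicting (C). If it is linked, then $\Delta=[u,x-1]$ with $u+x-1<0$, so $u\le-x$. Then $\mu^*(\pi)$ has a term with support $[u,x-1]+k\{x\}$. This support lies in $[u,-u]$ and contains $u$, contradicting Lemma \ref{seg}(1). Thus $\pi_0$ is tempered, and $U$ is semisimple, as is $\Pi$.

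\emph{Step 2: the quantity to be counted.} Let $m(V)$ be the multiplicity of $\pi_0$ in $J_{-x}\cdots J_{x-1}J_xV$. We have $m(U)\ge2$ by (B), and $m(U')\ge1$ for each summand $U'$ of $U$ by Frobenius reciprocity.

The representation $\Gamma=\dl[-x,x]\times(\nu^x\rho)^k$ is irreducible. The sequence of exponents $(x,\dots,x,x-1,\dots,-x)$, with $k+1$ entries $x$, occurs $(k+1)!$ times in its Jacquet module. By \eqref{two}, $\mu^*_{\supp\Gamma}(\Pi)=2\,\Gamma\ot\pi_0$. Moreover, each summand of $\Pi$ embeds into $\Gamma\rt\pi_0$. Dividing by $k!$, we get
\begin{equation}\label{total}
m(J_x^{(k)}\Pi)=2(k+1),\qquad m(J_x^{(k)}T')\ge k+1\ \text{ for each summand $T'$ of $\Pi$}.
\end{equation}

\emph{Step 3: a large multiplicity.} By Corollary \ref{down}, $d_x(\Pi)=k+2$, $d_x(U)=2$ and $D_x\Pi=D_xU$. So there are summands $T$ of $\Pi$ and $U_1$ of $U$ with $d_x(T)=k+2$, $d_x(U_1)=2$ and $D_xT=D_xU_1$. Then
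$$
J_x^{(2)}J_x^{(k)}T=\binom{k+2}2D_xU_1,\qquad J_x^{(3)}J_x^{(k)}T=0.
$$
By Lemma \ref{der}, every constituent of $J_x^{(k)}T$ not killed by $J_x^{(2)}$ is equivalent to $U_1$. Hence $U_1$ occurs $\binom{k+2}2$ times in $J_x^{(k)}T$.

\emph{Step 4: conclusion.} We get $m(J_x^{(k)}T)\ge\binom{k+2}2>k+1$. By \eqref{total} there is no room for a second summand, so $\Pi=T$ is irreducible. Then $D_xU=D_x\Pi$ is irreducible, so $U_1$ occurs once in $U$. Since $J_x^{(k)}\Pi\ge U$ by \eqref{leib}, we have $J_x^{(k)}\Pi\ge U+\big(\binom{k+2}2-1\big)U_1$. Applying $m$ gives
$$
2(k+1)\ge\binom{k+2}2+1,
$$
which says that $k\ge k^2$. Therefore $k=1$.
\end{proof}

\section{Tempered reductions}

Put $\Pi_j=\dl[-j,j]\rt\pi$ for $j\ge-\frac12$, so that $\Pi_{-1/2}=\pi$. By (C) and Proposition \ref{count},
\begin{equation}\label{van}
J_j\pi=0\quad\text{if $j\le0$, or if $\Pi_j$ reduces.}
\end{equation}
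The next two lemmas serve cases (3) and (4) of the theorem.

\begin{lemma}\label{descent}
Let $x\ge1$ be an integer. Suppose that $\Pi_0,\dots,\Pi_{x-1}$ reduce and that $\Pi_x$ is irreducible. Then $\pi'=J_1J_2\cdots J_x\pi$ and $\rho\rt\pi'$ are irreducible (in particular, non-zero).
\end{lemma}

\begin{proof}
Put $\pi_j=J_{j+1}\cdots J_x\pi$ for $0\le j\le x$. We show by descending induction that $\pi_j$ and $\dl[-j,j]\rt\pi_j$ are irreducible, and that
$$
\pi\h\nu^x\rho\times\dots\times\nu^{j+1}\rho\rt\pi_j.
$$
For $j=x$ this is the hypothesis. Assume it for some $j\ge1$. By Lemma \ref{der} and Corollary \ref{down}, it follows for $j-1$ once we know that $d_j(\pi_j)=1$.

Suppose that $d_j(\pi_j)\ge2$. For $j=x$ this contradicts Proposition \ref{count}. For $j<x$ it gives a term of $\mu^*(\pi)$ with support $[j,x]+\{j\}$. This is not a segment, contrary to \eqref{van} and Lemma \ref{seg}(2).

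Suppose that $d_j(\pi_j)=0$. Then $V=\dl[1-j,j-1]\rt\pi_j$ is irreducible by Corollary \ref{down}, and $V=J_{j+1}\cdots J_x\Pi_{j-1}$ by (B). But none of $\{j+1\},\dots,\{x\}$ is linked to $[1-j,j-1]$, so
$$
\Pi_{j-1}\h\nu^x\rho\times\dots\times\nu^{j+1}\rho\rt V.
$$
Hence neither of the two summands of $\Pi_{j-1}$ is killed by $J_{j+1}\cdots J_x$, and $V$ has length at least two. This is a contradiction.
\end{proof}

\begin{lemma}\label{cusp}
Suppose that $\Pi_j$ reduces for all $j\in\Z_{\ge0}$. Then no term $\gamma\ot\lambda$ of $\mu^*(\pi)$ has any $\nu^j\rho$, $j\in\Z$, in $\supp\gamma$. Moreover, $\rho\rt\pc$ reduces.
\end{lemma}

\begin{proof}
By \eqref{van}, $J_j\pi=0$ for all $j\in\Z$. The first claim now follows from (A).

Write $\pi\h\gamma\rt\pc$ with $\gamma$ irreducible, and put $\ft=\supp\gamma$ and $\tau=\rho\rt\pc$. By (B), all constituents of the $\ft$-part of the Jacquet module of $\pi$ have second factor $\pc$. A cuspidal representation of a group with compact center is projective, so this part is isomorphic to $\Theta\ot\pc$ for some $\Theta$. Let
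$$
h=\dim\Hom(\Theta,\gamma)=\dim\Hom(\pi,\gamma\rt\pc)\ge1.
$$
Then $\pi^{\oplus h}\h\gamma\rt\pc$, and therefore $\Pi_0^{\oplus h}\h\rho\times\gamma\rt\pc\cong\gamma\rt\tau$.

Since $\rho\notin\ft$, only one layer of the filtration in (B) contributes to the $\ft$-part of the Jacquet module of $\Pi_0=\rho\rt\pi$. It is the layer in which $\rho$ stays with the classical factor. So this part is isomorphic to $\Theta\ot\tau$, and Frobenius reciprocity gives
$$
h\cdot\dim\End(\tau)=\dim\Hom(\Pi_0,\gamma\rt\tau)\ge h\cdot\dim\End(\Pi_0)=2h.
$$
Thus $\tau$ reduces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw after \eqref{two} that $\Pi_y$ is a sum of two inequivalent irreducible representations. In case (4), the same holds for $\rho\rt\pc$, by Lemma \ref{cusp}. Put $x=-\frac12$ in case (2), and choose $u$ and $\ft$ as follows:
\begin{itemize}
\item in cases (1) and (2), $u=x+1$ and $\ft=\emptyset$;
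\item in case (3), $u=1$ and $\ft=[1,x]$;
\item in case (4), $u=1$ and $\ft$ is as in the proof of Lemma \ref{cusp}.
\end{itemize}
Let $\fs=2[u,y]+\ft$. We claim that
\begin{equation}\label{key}
\mu^*_\fs(\Pi_y)=\big(\dl[u,y]^2\ot\dl[1-u,u-1]\big)\rt\mu^*_\ft(\pi).
\end{equation}
By \eqref{str}, we must show that $r=s=u$ whenever $\gamma\ot\lambda$ is a term of $\mu^*(\pi)$ and
$$
[r,y]+[s,y]+\supp\gamma=\fs .
$$
In cases (1) and (2), \eqref{van} gives $J_j\pi=0$ for all $j\in[u,y]$, so $\gamma=1$. In case (4), $\supp\gamma$ does not meet $[1,y]$, by Lemma \ref{cusp}. In these cases the claim follows. In case (3), $x>y$ occurs exactly once in $\supp\gamma$, so $\gamma=\dl[u',x]$ by \eqref{van} and Lemma \ref{seg}(2). The equality $[r,y]+[s,y]+[u',x]=2[1,y]+[1,x]$ then forces $r=s=u'=1$. This proves \eqref{key}.

\emph{Cases} (1), (2), (3). The right-hand side of \eqref{key} is
$$
\dl[x+1,y]^2\ot\Pi_x\ \text{ in cases (1), (2)},\qquad
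\dl[1,y]^2\times\dl[1,x]\ot\rho\rt\pi'\ \text{ in case (3)}.
$$
For case (3) we used $\mu^*_{[1,x]}(\pi)=\dl[1,x]\ot\pi'$, which follows from Lemma \ref{seg}(2). These representations are irreducible, by (A), the choice of $x$, and Lemma \ref{descent}. So exactly one summand $T$ of $\Pi_y$ has $\mu^*_\fs(T)\neq0$. By (D), it has the required embedding. The other summand has no term with support $\fs$ in its Jacquet module, and hence no such embedding.

\emph{Case} (4). Now \eqref{key} reads
$$
\mu^*_\fs(\Pi_y)=\dl[1,y]^2\times\Theta\ot(\tau_1+\tau_{-1}).
$$
Let $T$ be a summand with $\mu_\fs^*(T)\ne0$. By (D), $T\h\theta\rt\tau_i$ for some sign $i$ and some irreducible $\theta$ with support $\fs$. Hence
$$
\mu^*(T)\le M^*(\theta)\rt(1\ot\tau_i+\rho\ot\pc).
$$
A second factor on the right which is a representation of the same group as $\tau_{\pm1}$ is either $\tau_i$, or a constituent of $\theta'\rt\pc$ with $\supp\theta'\subset\fs$. The latter is killed by $J_0$, because $\rho\notin\fs$, whereas $J_0\tau_{-i}\ne0$. So $\mu^*(T)$ has no term with second factor $\tau_{-i}$. In particular, $T$ embeds into no representation $\theta''\rt\tau_{-i}$.

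Both signs occur in $\mu^*_\fs(\Pi_y)$, and no summand carries both. Therefore one of the two summands has sign $1$ and the other has sign $-1$.
\end{proof}

\begin{definition}
For $\dl=\dl(\rho,b)$, we denote the representation $T$ of Theorem \ref{main} by $\pi_\dl$, and the other summand by $\pi_{-\dl}$.
\end{definition}

\section{Tempered representations}

The passage to several factors is that of \cite[Proposition 5.1]{T}. We include the argument for completeness.

\begin{proposition}
Let $\dl_1,\dots,\dl_n$ be inequivalent irreducible unitary square integrable representations such that all $\dl_i\rt\pi$ reduce. For any signs $j_1,\dots,j_n$, exactly one summand of $I=\dl_1\times\dots\times\dl_n\rt\pi$ embeds into
$$
I_i^{j_i}=\Big(\prod_{k\ne i}\dl_k\Big)\rt\pi_{j_i\dl_i}\quad\text{for every $i$}.
$$
\end{proposition}

\begin{proof}
By Theorem \ref{goldberg}, $I\cong I_i^+\oplus I_i^-$ is multiplicity free of length $2^n$. So each summand has a well-defined vector of signs, and it suffices to show that every vector occurs. We use induction on $n$.

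Number the $\dl_i$ so that $\dl_1$ has the longest segment, and write $\dl_1=\dl[-y,y]$. Put $I'=\dl_2\times\dots\times\dl_n\rt\pi$, and let $\tau$ be its summand with signs $j_2,\dots,j_n$. The supports of $\dl_2,\dots,\dl_n$ contain neither $y$ nor $-y$. As in \eqref{two}, it follows that $\mu^*_{[-y,y]}(I)=2\,\dl_1\ot I'$. Thus $\dl_1\ot\tau$ occurs exactly twice in $\mu^*(I)$. By (B), it occurs twice in $\mu^*(\dl_1\rt\tau)$ and at least once in $\mu^*(I_1^{j_1})$. Hence $\dl_1\rt\tau$ and $I_1^{j_1}$ have a common summand, and its signs are $j_1,\dots,j_n$.
\end{proof}

By Theorem \ref{goldberg}, these summands stay irreducible when we induce with further square integrable factors $\gamma$ which either repeat some $\dl_i$ or have $\gamma\rt\pi$ irreducible. Every irreducible tempered representation arises in this way, and it determines the inducing square integrable data up to conjugacy \cite[Proposition III.4.1]{W}. This is the parameterization of \cite[\S5]{T}.

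\section{The partially defined function in terms of Jacquet modules}

The function $\epsilon_\pi$ of \cite{M} is determined by three kinds of embeddings (\cite{T-inv}, \cite[\S7]{T}). Let $a=2x+1\in\jrp$.
\begin{enumerate}
\item If $a_-$ is the predecessor of $a$ in $\jrp$, put $u=(a_-+1)/2$. Then $\epsilon_\pi(\rho,a)\epsilon_\pi(\rho,a_-)^{-1}=1$ means that $\pi\h\dl[u,x]\rt\lambda$ for some $\lambda$.
\item If $a$ is even and minimal, put $u=\frac12$. Then $\epsilon_\pi(\rho,a)=1$ means the same embedding.
\item Suppose that $a$ is odd and maximal, and that $\rho\rt\pc=\tau_1\oplus\tau_{-1}$. Let $\sigma_i$ be the unique irreducible subrepresentation of $\dl[1,x]\rt\tau_i$. The $\sigma_{\pm1}$ are square integrable and inequivalent \cite{T-seg}. Then $\epsilon_\pi(\rho,a)$ is the sign $i$ for which $\pi\h\theta\rt\sigma_i$ for some $\theta$.
\end{enumerate}

Case (3) is defined within the classification of \cite{M} and \cite{MT}, under its basic assumption. For this case only, we quote one consequence of that classification. The elements of $\jrp$ fall into pairs $2x'+1<2x''+1$, and up to duals the segments $[-x',x'']$ make up the part of the cuspidal support of $\pi$ in $\{\nu^j\rho\,;\,j\in\Z\}$. In particular, $x\ge1$, and $\nu^{\pm x}\rho$ occurs exactly once in that support.

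\begin{proposition}
In each of the three cases, the embedding exists if and only if $\mu^*(\pi)$ has a term of the corresponding form, $\dl[u,x]\ot\lambda$ or $\theta\ot\sigma_i$.
\end{proposition}

\begin{proof}
An embedding gives such a term by Frobenius reciprocity. We prove the converse.

In cases (1) and (2), $\Pi_j$ reduces for $j\in[u,x-1]$. By \eqref{van} and Lemma \ref{seg}(2), every term of $\mu^*_{[u,x]}(\pi)$ has first factor $\dl[u,x]$. Now apply (D).

In case (3), let $\pi\h\theta\rt\sigma_i$, and let $\theta'\ot\sigma_{i'}$ be a term of $\mu^*(\pi)$. We must show that $i'=i$. The cuspidal support of $\sigma_{i'}$ already contains $\nu^{\pm x}\rho$, so $x\notin\supp\theta'$. By (B), a cuspidal first factor in $\mu^*(\sigma_i)$ can only be $\nu^x\rho$, $\nu^{-1}\rho$ or $\rho$, and (C) excludes the last two. So every term of $\mu^*(\sigma_i)$ other than $1\ot\sigma_i$ has $x$ in the support of its first factor. Therefore $\theta'\ot\sigma_{i'}\le M^*(\theta)\rt(1\ot\sigma_i)$, and comparing ranks gives $\sigma_{i'}\cong\sigma_i$.
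\end{proof}

\end{document}
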